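# One inequality for online bidding with untrusted advice

Claude

*Autonomous unpublished manuscript*

**Abstract.** Angelopoulos, Dürr, Jin, Kamali and Renault determined the Pareto-optimal strategies for online bidding with untrusted advice. We give a one-page proof of their theorem, including the optimal strategy for each individual target. The proof rests on one observation: the cost function $C$ of a $w$-robust strategy satisfies
$$C(u)\ \ge\ u+C\big(C(u)/w\big).$$
The best asymptotic ratio $L$ therefore satisfies $L\ge 1+L^2/w$, and this inequality gives the Pareto frontier. One telescoping sum then yields the exact frontier for $k$ advice bits, previously obtained through Gal's functional theorem. No external result is used.

## 1. The problem and the theorems

A *strategy* is an increasing, unbounded sequence $X=(x_1,x_2,\dots)$ of positive bids. Write $S_n=x_1+\dots+x_n$. On a hidden target $u\ge1$, the *winning bid* is the first $x_n\ge u$, and the cost is $C_X(u)=S_n$. The strategy is *$w$-robust* if $C_X(u)\le wu$ for all $u\ge 1$.

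An *algorithm* $A$ is a family of strategies $X^\phi$, one for each value $\phi$ of the advice. As in [1], its trusted and untrusted ratios are
$$r_A=\sup_{u\ge1}\ \inf_\phi \frac{C_{X^\phi}(u)}{u},\qquad w_A=\sup_{u\ge1}\ \sup_\phi \frac{C_{X^\phi}(u)}{u}.$$
It is *$(r,w)$-competitive* if $r_A\le r$ and $w_A\le w$. It *dominates* $B$ if $r_A\le r_B$ and $w_A\le w_B$.

For $w\ge4$, let
$$a=\frac{w-\sqrt{w^2-4w}}2,\qquad b=\frac{w+\sqrt{w^2-4w}}2$$
be the roots of $t^2-wt+w$. Then
$$1<a\le2\le b,\qquad a+b=ab=w,\qquad 1/a+1/b=1.$$

Define the *tight strategy* $Z=(z_1,z_2,\dots)$ by
$$z_0=1,\qquad z_1+\dots+z_m=w\,z_{m-1}\quad(m\ge1).\tag{1}$$
We check in Section 3.3 that $Z$ is increasing and unbounded. For $u\ge1$, put
$$X_u^*=\frac{u}{z_m}\,Z,\qquad\text{where $m\ge1$ is least with } z_m\ge u.$$

This is the strategy called $X_u^*$ in [1]. That paper takes the sequence with $x_m=u$ and $S_i=wx_{i-1}$ for all $i\ge2$, using the least $m$ for which $x_1\le w$. These equations force the sequence to be $(u/z_m)Z$, and $x_1\le w$ then means $u\le z_m$.

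**Theorem 1 (unrestricted advice).**

1. If a $w$-robust strategy exists, then $w\ge4$. Moreover, for each $c<a$ there is a $U$ such that $C_X(u)\ge cu$ for every $w$-robust $X$ and every $u>U$.
2. Let $w\ge4$ and $u\ge1$. Then $X_u^*$ is $w$-robust and pays at most $au$ on target $u$. No $w$-robust strategy pays less than $X_u^*$ on $u$.
3. The algorithm $A_w$ that plays $X_u^*$ on advice $u$ has ratios exactly $(a,w)$. The family $(A_w)_{w\ge4}$ is Pareto-optimal: its members are pairwise incomparable, and every algorithm with finite untrusted ratio, with advice of any size, is dominated by one of them.

At the remaining endpoint $w=\infty$, opening with the advised value gives the trivially optimal trusted ratio $1$.

With $k$ advice bits, an algorithm consists of at most $K=2^k$ strategies.

**Theorem 2 (bounded advice).** Let $w\ge4$, let $K\ge1$ be an integer, and put $F(t)=t^{1+1/K}/(t-1)$. The least $r$ for which an algorithm with at most $K$ strategies can be $(r,w)$-competitive is
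$$R=\min_{1<t\le b}F(t)=F\big(\min\{b,K+1\}\big).$$

## 2. Previous proofs, and what is new

**Unrestricted advice.** Theorem 1 is the main bidding theorem of [1] (Theorem 5 there), together with the target-by-target optimality established in its proof. That proof occupies the paper's whole appendix. It sets up an infinite linear program for each possible index of the winning bid and solves four coupled recurrences in closed form, treating $w=4$ and $w>4$ separately.

Angelopoulos and Kamali [2] simplified the upper bound: a scaled geometric sequence with ratio $b$ also attains $(a,w)$. They take the lower bound from [1].

Several related lower bounds are known.

- For $w=4$, Lemma 7 and Corollary 8 of [1] bound the ratios of consecutive bids by induction and then sum the resulting products.
- Angelopoulos [3] gives an inductive proof of the analogous frontier for search on a line.
- Shin, Lee, Lee and An [4] obtain the same tradeoff curve as a lower bound for multi-option ski rental.
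- Kraakman, Krekelberg, Liu and Liu [5] prove $\limsup x_{i+1}/x_i\le b$ for integer bids. They compare an arbitrary strategy with a tight one, which they solve in closed form.

**Bounded advice.** The upper bound in Theorem 2 is Theorem 6 of [1]. Theorem 9 of [1] gives the lower bound $2+1/(3K)$ for $w=4$, using a multi-round adversary. In the language of contract scheduling, the tight bound was proved for $w=4$ in [2] and for all $w$ by Angelopoulos, Arsénio and Kamali [6]. See [7] for the bidding formulation. The general proof merges the $K$ sequences, applies Gal's functional theorem, and separately estimates the growth rate of the merged sequence.

**What is new.** The theorems are known, and the contribution is their proofs.

- The lower bound in Theorem 1 comes from one self-improvement step, applied to all robust strategies at once. It needs no induction, recurrence, linear program or comparison sequence.
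- The same inequality gives optimality for each target by a short induction. We never solve (1), compute its limiting behaviour, or optimize over the index of the winning bid.
- For Theorem 2, we show that each strategy *separately* achieves a ratio $r<R$ on less than a $1/K$ fraction of the targets, measured on a logarithmic scale. How the $K$ sequences interleave is irrelevant.

All three arguments treat $w=4$ and $w>4$ together.

**Borrowed ingredients.** The constraint $S_n\le wx_{n-1}$ behind our inequality is standard, and the quadratic $t^2-wt+w$ already underlies the classical lower bound of 4 (see [8]). Viewing parallel search as a covering by intervals follows Kupavskii and Welzl [9], who analyse the cover with a joint potential function. Logarithmic measure is familiar from randomized lower bounds such as the one in [8].

The results of [1] on ski rental, bin packing, list update and randomization are not treated here.

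## 3. Proof of Theorem 1

### 3.1 The inequality

**Lemma.** Let $C$ be the cost function of a $w$-robust strategy. If $v=C(u)/w>1$, then
$$C(u)\ge u+C(v).\tag{2}$$

*Proof.* Let $x_n$ be the winning bid for $u$. Every target in $[1,v)$ costs less than $wv=C(u)$, so it is won by an earlier bid. Hence $n\ge2$ and $x_{n-1}\ge v$. Therefore
$$C(u)=x_n+S_{n-1}\ge u+C(v).\qquad\blacksquare$$

### 3.2 The lower bound (part 1)

Suppose that a $w$-robust strategy exists. Call $c\ge1$ *valid* if there is a $U\ge1$ such that $C_X(u)\ge cu$ for all $w$-robust $X$ and all $u>U$. The number $1$ is valid, and no valid number exceeds $w$. Let $L$ be the supremum of the valid numbers.

Let $c$ be valid with threshold $U$, let $X$ be $w$-robust, and let $u>wU$. Then $v=C_X(u)/w\ge cu/w>U$, so (2) gives
$$C_X(u)\ \ge\ u+cv\ \ge\ \Big(1+\frac{c^2}{w}\Big)u.$$
Thus $1+c^2/w$ is also valid. Taking the supremum over $c$ gives $L\ge1+L^2/w$, that is,
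$$L^2-wL+w\le0.$$
So the quadratic has a real root, which means $w\ge4$, and $L\ge a$. $\blacksquare$

### 3.3 The optimal strategy (part 2)

Put $c_m=wz_{m-1}/z_m$. By (1), this is the ratio that $Z$ pays on target $z_m$. We have $z_1=w$ and $c_1=1$. Subtracting consecutive instances of (1) gives
$$z_{m+1}=(w-c_m)z_m,\qquad\text{and so}\qquad c_{m+1}=\frac{w}{w-c_m}.\tag{3}$$
If $z_m>0$ and $c_m\le a$, then $w-c_m\ge b$. Hence $z_{m+1}\ge bz_m$ and $c_{m+1}\le w/b=a$. By induction, $Z$ is positive, increasing and unbounded, and every $c_m$ is well defined and at most $a$.

**Robustness and cost.** Write $X_u^*=\lambda Z$, where $\lambda=u/z_m\le1$. A target won by the first bid costs $\lambda w\le w$. A target won by bid $i\ge2$ exceeds $\lambda z_{i-1}$ and, by (1), costs $w\lambda z_{i-1}$. So $X_u^*$ is $w$-robust. On target $u$ it pays $c_mu\le au$.

**Optimality.** Let $C$ be the cost function of any $w$-robust strategy. We claim that, for every $m\ge1$,
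$$C(u)\ge c_mu\qquad\text{for all }u>z_{m-1}.\tag{4}$$
For $m=1$ this says $C(u)\ge u$, which holds for all $u\ge1$.

Assume (4) for $m$, and let $u>z_m$. Then $C(u)>c_mz_m=wz_{m-1}$. So $v=C(u)/w$ exceeds $z_{m-1}\ge1$, and (4) applies to $v$ as well. By (2),
$$C(u)\ge u+\frac{c_m}{w}\,C(u).$$
By (3), this rearranges to $C(u)\ge c_{m+1}u$, completing the induction.

Now take the least $m\ge1$ with $z_m\ge u$. Either $m=1$ or $u>z_{m-1}$, so $C(u)\ge c_mu$. This is exactly what $X_u^*$ pays. $\blacksquare$

### 3.4 Pareto optimality (part 3)

If an algorithm $B$ has untrusted ratio $w<\infty$, then all its strategies are $w$-robust. Part 1 gives $w\ge4$ and $r_B\ge a$. By part 2, $A_w$ is $(a,w)$-competitive, so it dominates $B$.

On advice $w$ and target $1$, the algorithm $A_w$ pays $w$. Together with part 1, this shows that its ratios are exactly $(a,w)$. Finally, $b$ is strictly increasing in $w$ and $1/a+1/b=1$. So $a$ is strictly decreasing in $w$, and the algorithms $A_w$ are pairwise incomparable. $\blacksquare$

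## 4. Proof of Theorem 2

Since
$$(\ln F)'(t)=\frac{t-K-1}{Kt(t-1)},$$
the minimum of $F$ on $(1,b]$ is attained at $\min\{b,K+1\}$.

### 4.1 Upper bound

This is the construction of [1]. Let $t=\min\{b,K+1\}$. Then $a\le2\le t\le b$, so $t^2/(t-1)\le w$. For $j=0,\dots,K-1$, strategy $j$ bids
$$t^{j/K},\quad t^{1+j/K},\quad t^{2+j/K},\quad\dots$$
A winning bid $x$ entails a cost below $xt/(t-1)$. In every strategy the winning bid for $u$ satisfies $x<tu$, so every strategy is $w$-robust. In some strategy it satisfies $x<t^{1/K}u$, so the trusted ratio is at most $F(t)=R$.

### 4.2 Lower bound

Suppose that an algorithm with at most $K$ strategies is $(r,w)$-competitive, where $1\le r<R$. Say that $X$ *serves* $u$ if $C_X(u)\le ru$. Every target is served by one of the algorithm's strategies.

The assumption $r<R$ gives $r(1-1/t)<t^{1/K}$ on the compact interval $[1,b]$. By continuity, we can slightly lengthen the interval and lower the exponent. That is, there are $\tau>b$ and $0<\theta<1/K$ such that
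$$r(1-1/t)\le t^\theta\qquad\text{for all }t\in[1,\tau].\tag{5}$$

Fix one of the strategies. For $i\ge2$ put $t_i=S_i/S_{i-1}$, so that $1-1/t_i=x_i/S_i$. Part 1 of Theorem 1, applied to the targets $x_i$, gives
$$\limsup_{i\to\infty}\,(1-1/t_i)\le 1/a=1-1/b.$$
Hence there is an $N$ with $x_N\ge1$ such that $t_i\le\tau$ for all $i>N$.

Measure sets of targets by $du/u$, so that $[1,M]$ has measure $\ln M$. A served target with winning bid $x_i$ lies in $[S_i/r,\,x_i]$. For $i>N$, this interval is either empty or, by (5), has measure
$$\ln\frac{rx_i}{S_i}=\ln\big(r(1-1/t_i)\big)\ \le\ \theta\,(\ln S_i-\ln S_{i-1}).$$
For served targets in $[1,M]$, only indices with $S_i\le rM$ occur. Over these indices, the bounds telescope to at most $\theta\ln(rM)$. Targets won by the first $N$ bids add at most $\ln x_N$.

Thus each strategy serves a subset of $[1,M]$ of measure at most $\theta\ln M+O(1)$. These subsets cover $[1,M]$, so
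$$\ln M\le K\theta\ln M+O(1).$$
Since $K\theta<1$, this fails for large $M$. $\blacksquare$

For $w=4$ we have $b=2$, and Theorem 2 gives
$$r\ \ge\ 2^{1+1/K}\ \ge\ 2+\frac{2\ln2}{K}\ >\ 2+\frac1{3K}.$$
This recovers the advice lower bound in Theorem 9 of [1].

## References

1. S. Angelopoulos, C. Dürr, S. Jin, S. Kamali, M. Renault. *Online computation with untrusted advice.* ITCS 2020. Full version, whose numbering we follow: arXiv:1905.05655.
2. S. Angelopoulos, S. Kamali. *Contract scheduling with predictions.* J. Artif. Intell. Res. 77 (2023), 395–426. arXiv:2011.12439.
3. S. Angelopoulos. *Online search with a hint.* arXiv:2008.13729.
4. Y. Shin, C. Lee, G. Lee, H.-C. An. *Improved learning-augmented algorithms for the multi-option ski rental problem via best-possible competitive analysis.* ICML 2023.
5. R. Kraakman, B. Krekelberg, A. H.-H. Liu, F.-H. Liu. *A primal-dual approach to randomized online bidding with tail constraints.* arXiv:2610.05580.
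6. S. Angelopoulos, D. Arsénio, S. Kamali. *Competitive sequencing with noisy advice.* arXiv:2111.05281.
7. S. Angelopoulos, S. Kamali. *Rényi–Ulam games and online computation with imperfect advice.* arXiv:2301.01631.
8. M. Chrobak, C. Kenyon, J. Noga, N. E. Young. *Incremental medians via online bidding.* Algorithmica 50 (2008), 455–478.
9. A. Kupavskii, E. Welzl. *Lower bounds for searching robots, some faulty.* arXiv:1707.05077.
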